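\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\oO}{\mathscr{O}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{subsection}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
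\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{setting}[equation]{Setting}

\title{Fourier--Mukai partners from flops in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Write $D(X)$ for the bounded derived category of coherent sheaves on $X$. Two regular projective varieties over a field are called \emph{Fourier--Mukai partners\/} when these categories are related by an exact equivalence that is linear over the field.

Let $k$ be an algebraically closed field of characteristic $2$, let $A$ be a power of a supersingular elliptic curve over $k$, and put $V=\Lie A$. By a \emph{pair\/} $(Z,\ms K)$ we mean a smooth projective variety $Z$ with a subbundle $\ms K\subset V\otimes\oO_Z$. The subbundle is the Lie algebra of a subgroup scheme $\alpha_{\ms K}\subset Z\times A$ of height one. The quotient
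\[
M(Z,\ms K)=(Z\times A)/\alpha_{\ms K}
\]
is an abelian scheme over $Z$ and a smooth projective variety, called a \emph{Moret-Bailly family\/}. A pair also gives a non-proper variety, the total space $\Tot\ms K$, which maps $\Gm$-equivariantly to $V$. Two pairs are \emph{conically equivalent\/} if their total spaces have equivalent $\Gm$-equivariant derived categories, linearly over $V$ (see Definition~\ref{defn:conical}). The basic example is a flop from one total space to the other, which replaces the zero section $Z$ by a different variety.

Our results are as follows.

\begin{thm}\label{thm:main}
If $(Z,\ms K)$ and $(Z',\ms K')$ are conically equivalent, then $M(Z,\ms K)$ and $M(Z',\ms K')$ are Fourier--Mukai partners.
\end{thm}

Although a flop is birational, the partners it produces need not be.

\begin{thm}\label{thm:examples}
Over an algebraically closed field of characteristic $2$, the following hold.
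\begin{enumerate}
\item Let $L$ and $Q$ be any two vector bundles of the same rank on a smooth projective variety $S$. There are abelian schemes over $\PP(L)$ and over $\PP(Q)$ whose total spaces are Fourier--Mukai partners. If $S$ has trivial Albanese variety and $\PP(L)\not\cong\PP(Q)$, these partners are not birational.
\item For each $m\geq1$ there are non-birational Fourier--Mukai partners with trivial canonical bundle, of which one is an abelian scheme over $\PP^m\times\PP^1$ and the other is an abelian scheme over the blow-up of $\PP^{m+1}$ at a point.
\item There are non-birational Fourier--Mukai partners of dimension $5$ with trivial canonical bundle whose Albanese morphisms are genus one fibrations.
\end{enumerate}
\end{thm}

Over imperfect fields the phenomenon occurs already in dimension one.

\begin{thm}\label{thm:curves}
Let $K$ be a field of characteristic $2$, and let $(t_{ij})$ be a $2\times2$ matrix over $K$ such that the four differentials $dt_{ij}\in\Omega_{K/\mathbf F_2}$ are linearly independent. Then
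\[
C:\ y_j^2=t_{1j}x_1^2+t_{2j}x_2^2\quad(j=1,2),\qquad
C':\ y_i^2=t_{i1}x_1^2+t_{i2}x_2^2\quad(i=1,2)
\]
are regular curves of arithmetic genus one in $\PP^3_K$, with the following properties.
\begin{enumerate}
\item They are Fourier--Mukai partners, and every regular projective curve that is a partner of $C$ is isomorphic to $C$ or to $C'$.
\item There is no $K$-morphism from either curve to the other.
\item No flat projective lifts of $C$ and $C'$ over a discrete valuation ring of characteristic $0$ with residue field $K$ have derived equivalent generic fibers.
\end{enumerate}
\end{thm}

Much of the work on Fourier--Mukai partners in positive characteristic confirms the complex picture. This was done for K3 surfaces by Lieblich and Olsson \cite{LO}, and for Enriques and bielliptic surfaces by Honigs, Lieblich and Tirabassi \cite{HLT}. Both papers exclude characteristic $2$ and proceed by lifting equivalences to characteristic $0$. Addington and Bragg \cite{AB} found partners in characteristic $3$ with different Hodge numbers, using the duality of abelian fibrations familiar from characteristic $0$. For partners of supersingular abelian varieties themselves, see \cite{LZ,JLL}.

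Theorem~\ref{thm:main} is a source of partners that is particular to one characteristic: the same statement is false in every odd characteristic (Remark~\ref{rem:odd}). Unlike the duality of abelian fibrations, it changes the base of the fibration. The fivefolds of Theorem~\ref{thm:examples}(3) are higher-dimensional relatives of bielliptic surfaces, and their generic Albanese fibers are curves as in Theorem~\ref{thm:curves}. That theorem contrasts with the result of Antieau, Krashen and Ward \cite{AKW} that every partner of a \emph{smooth\/} genus one curve is a component of its Picard scheme. We do not classify all partners of a Moret-Bailly family.

The families go back to Moret-Bailly \cite{MB}; R\"ossler and Schr\"oer \cite{RS} studied them over projective spaces. The derived equivalence for a standard flop is due to Bondal and Orlov \cite{BO}, and we use Segal's proof of it \cite{Segal}. Changing the cohomological degree by the $\Gm$-weight is a standard device in Koszul duality \cite{MR,Isik}. The closest earlier result to Theorem~\ref{thm:curves} is Kuznetsov's description of intersections of quadrics by Clifford algebras \cite{Kuz}, extended to arbitrary bases in \cite{ABB}. The Clifford algebra of a diagonal form in characteristic $2$ is commutative, and this gives another way to view the equivalence between $C$ and $C'$.

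The idea of the proof is that $M(Z,\ms K)$ behaves like a base change of $[\Tot\ms K/\Gm]$. Let $B$ be the quotient of $A$ by its Frobenius kernel. We construct a tensor functor from complexes on $[V/\Gm]$ to complexes on $B$. It does not come from a morphism of stacks, since it sends a line bundle to $\oO_B[-1]$; this is possible because there are no Koszul signs in characteristic $2$. Base change along this functor turns the equivariant derived category of $\Tot\ms K$ into the derived category of $M(Z,\ms K)$, and so it transports equivalences.

Section~\ref{sec:MB} collects the geometry of Moret-Bailly families, including a birational invariant that recovers the base. Section~\ref{sec:transport} constructs the tensor functor and computes the base change. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Moret-Bailly families}\label{sec:MB}

\subsection{Quotients by Frobenius kernels}

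To treat the curves and the abelian schemes together, we replace $A$ by an arbitrary torsor. For a vector bundle $\ms K$ we write $\Tot\ms K=\Spec\Sym\ms K^\vee$, and $\PP(\ms K)$ for the bundle of lines in $\ms K$. We let $\alpha_{\ms K}$ be the kernel of the relative Frobenius $\Tot\ms K\to\Tot F^*\ms K$. It is locally isomorphic to a power of $\alpha_2$.

\begin{setting}\label{setting}
Let $k$ be any field of characteristic $2$, let $V$ be a $k$-vector space of finite dimension $d$, and let $q\colon W\to B$ be an $\alpha_V$-torsor, where $B$ is a separated $k$-scheme of finite type. For a pair $(Z,\ms K)$ over $k$, set
\[
\ms E=(V\otimes\oO_Z)/\ms K,\qquad M=M(Z,\ms K)=(Z\times W)/\alpha_{\ms K}.
\]
The quotient exists as a scheme, because $\alpha_{\ms K}$ is finite locally free and acts freely on a scheme that is affine over $Z\times B$. Write $\pi\colon M\to Z\times B$ for the induced map, and $f\colon M\to Z$ and $a\colon M\to B$ for its components.
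\end{setting}

\begin{lem}\label{lem:basic}
The map $\pi$ is an $\alpha_{\ms E}$-torsor, with relative dualizing sheaf $f^*\det\ms K^\vee$. If $W$ is regular, then so is $M$.
\end{lem}

\begin{proof}
The sequence $0\to\alpha_{\ms K}\to Z\times\alpha_V\to\alpha_{\ms E}\to0$ is locally split exact, so $\pi$ is an $\alpha_{\ms E}$-torsor. Let $U=M\times^{\alpha_{\ms E}}\Tot\ms E$ be the associated affine bundle over $Z\times B$. The rule $(m,e)\mapsto F(e)$ defines a regular section of the pullback of $F^*\ms E$ to $U$, with zero scheme $M$. By adjunction the relative dualizing sheaf is the pullback of
\[
\det\ms E^\vee\otimes\det F^*\ms E\cong\det\ms E\cong\det\ms K^\vee.
\]
If $W$ is regular then so is $Z\times W$, and regularity descends along the faithfully flat map $Z\times W\to M$.
\end{proof}

In the situation of the introduction, the Frobenius kernel of $A$ is $\alpha_V$. We take $W=A$ and $B=A/\alpha_V=A^{(2)}$, where the superscript denotes the Frobenius twist. Then $M$ is smooth and projective, $f$ is an abelian scheme with fibers $A/\alpha_{\ms K_z}$, and
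\begin{equation}\label{eq:canonical}
\omega_M\cong f^*(\omega_Z\otimes\det\ms K^\vee).
\end{equation}

\subsection{The Gauss map of the Albanese morphism}

In this subsection $k$ is algebraically closed and $W=A$. A pair is \emph{spanning\/} if the fibers $\ms K_z$ span $V$. We write $\overline Z\subset\Gr(V)$ for the reduced image of the map $z\mapsto\ms K_z$ to the Grassmannian of subspaces of $V$. Its Frobenius twist $\overline Z{}^{(2)}$ lies in the Grassmannian of $V^{(2)}=\Lie B$.

\begin{prop}\label{prop:gauss}
Let $(Z,\ms K)$ and $(Z',\ms K')$ be spanning pairs such that $Z$ and $Z'$ have trivial Albanese varieties. If $M(Z,\ms K)$ and $M(Z',\ms K')$ are birational, then some group automorphism of $B$ carries $\overline Z{}^{(2)}$ onto $\overline{Z'}{}^{(2)}$. In particular $\overline Z\cong\overline{Z'}$.
\end{prop}

\begin{proof}
We first show that $a\colon M\to B$ is the Albanese morphism. Given a morphism from $M$ to an abelian variety, the rigidity lemma and the hypothesis on $Z$ show that its pullback to $Z\times A$ has the form $(z,t)\mapsto h(t)+c$, with $h$ a homomorphism and $c$ a constant. The map $h$ kills every $\alpha_{\ms K_z}$. Since the pair is spanning, $dh=0$, so $h$ factors through $B$. As $Z\times A\to M$ is faithfully flat, the given morphism factors through $a$.

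Next, let $m\in M(k)$ lie over $z$. We claim that the image of $da_m$ in $\Lie B$ is $\ms K_z^{(2)}$. The point $m$ lies on the section of $f$ induced by $Z\times\{t\}$ for some $t\in A(k)$, and $a$ contracts this section. So the image in question is that of $\Lie(A/H)\to\Lie B$, where $H=\alpha_{\ms K_z}$. This map has kernel $\Lie(\alpha_V/H)$, so its rank is $\dim\ms K_z$. The composite $A/H\to A^{(2)}\to(A/H)^{(2)}$ is the Frobenius of $A/H$ and has zero differential. Hence the image is contained in $\Lie H^{(2)}=\ms K_z^{(2)}$, which proves the claim.

Finally, rational maps from smooth varieties to abelian varieties are morphisms. A birational map $\phi\colon M\dashrightarrow M'$ therefore satisfies $a'\phi=ga$ for an automorphism $g$ of the variety $B$. Up to a translation, $g$ is a group automorphism. Where $\phi$ is an isomorphism, $dg$ carries the image of $da_m$ to that of $da'_{\phi(m)}$. Taking closures in the Grassmannian gives the first assertion. The second follows because $k$ is perfect.
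\end{proof}

\section{Transport of conical equivalences}\label{sec:transport}

We work in Setting~\ref{setting} throughout this section.

\subsection{Linear categories}

For a scheme or stack $X$, let $\QC(X)$ be the stable $\infty$-category of quasi-coherent complexes. Tensor products of categories are taken among presentable $k$-linear $\infty$-categories with colimit-preserving functors. Our stacks are quotients of separated $k$-schemes of finite type by split tori, and on them the compact objects are the perfect complexes. We use three standard facts.
\begin{enumerate}
\item[(a)] For perfect stacks $X$ and $Y$ one has $\QC(X)\otimes\QC(Y)\simeq\QC(X\times Y)$ \cite[Theorem~4.7]{BZFN}. We need this only for separated schemes of finite type and for $[V/\Gm]$.
\item[(b)] If $g\colon X\to Y$ is affine, then $\QC(X)\simeq\Mod_{g_*\oO_X}(\QC(Y))$.
\item[(c)] If $\theta\colon\mathcal C\to\mathcal D$ is a colimit-preserving symmetric monoidal functor and $\Lambda$ is an algebra in $\mathcal C$, then $\Mod_\Lambda(\mathcal C)\otimes_{\mathcal C}\mathcal D\simeq\Mod_{\theta(\Lambda)}(\mathcal D)$ \cite[Theorem~4.8.4.6]{HA}.
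\end{enumerate}

Put $\ms V=[V/\Gm]$. For a pair $(Z,\ms K)$, put $\ms T=[\Tot\ms K/\Gm]$, where $\Gm$ scales the fibers. This is a closed substack of $Z\times\ms V$.

\begin{defn}\label{defn:conical}
The pairs $(Z,\ms K)$ and $(Z',\ms K')$ are \emph{conically equivalent\/} if $\QC(\ms T)$ and $\QC(\ms T')$ are equivalent as $\QC(\ms V)$-modules.
\end{defn}

The following criterion explains the definition in terms of kernels.

\begin{lem}
Put $T=\Tot\ms K$ and $T'=\Tot\ms K'$. Suppose that a $\Gm$-equivariant bounded complex of coherent sheaves on $T\times_VT'$ is the kernel of an equivalence $D(T)\to D(T')$. Then the two pairs are conically equivalent.
\end{lem}

\begin{proof}
The kernel defines a colimit-preserving functor $\Phi\colon\QC(\ms T)\to\QC(\ms T')$, which is $\QC(\ms V)$-linear by the projection formula. The underlying functor $\Phi_0\colon\QC(T)\to\QC(T')$ is an equivalence on compact objects, hence an equivalence. By descent along $V\to\ms V$ and flat base change, $\Phi$ is the limit of the equivalences $\mathrm{id}\otimes\Phi_0\colon\QC(\Gm^j\times T)\to\QC(\Gm^j\times T')$.
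\end{proof}

\subsection{A resolution of the structure sheaf}

Let $P=\Sym V^\vee$, graded with $V^\vee$ in weight $1$. Then $\QC(\ms V)$ is the derived category of graded $P$-modules. For a complex $G=\bigoplus_wG_w$ of graded vector spaces or graded sheaves, define its \emph{shear\/} by
\[
\sh(G)=\bigoplus_wG_w[-w].
\]
In characteristic $2$ neither the differential of a tensor product nor the symmetry isomorphism involves a sign. Hence $\sh$ is a symmetric monoidal functor on the level of complexes. In particular $\sh(P)$ is a strictly commutative dg algebra, polynomial on generators of cohomological degree $1$.

The action of $\alpha_V$ on $W$ gives commuting $\oO_B$-linear derivations $\partial_v$ of $q_*\oO_W$. They depend linearly on $v\in V$ and satisfy $\partial_v^2=0$. Choose dual bases $v_i$ of $V$ and $\xi_i$ of $V^\vee$, and set
\[
R=q_*\oO_W\otimes_k\sh(P),\qquad\delta=\sum_i\partial_{v_i}\otimes\xi_i.
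\]
The operator $\delta$ is a derivation of degree $1$, and
\[
\delta^2=\sum_i\partial_{v_i}^2\otimes\xi_i^2+2\sum_{i<j}\partial_{v_i}\partial_{v_j}\otimes\xi_i\xi_j=0.
\]
Thus $R$ is a sheaf of commutative dg algebras over $\oO_B\otimes\sh(P)$. For a pair $(Z,\ms K)$, consider the sheaf of commutative dg algebras
\[
R_{\ms K}=\sh(\Sym\ms K^\vee)\otimes_{\sh(P)}R
\]
on $Z\times B$. The next lemma is a relative form of the classical fact that the cohomology ring of $\alpha_2$ is polynomial on a class of degree $1$ \cite[I.4]{Jantzen}.

\begin{lem}\label{lem:resolution}
The inclusion $\pi_*\oO_M\to R_{\ms K}$ is a quasi-isomorphism of dg algebras. In particular, so is $\oO_B\to R$. Moreover, $R$ is K-flat over $\sh(P)$.
\end{lem}

\begin{proof}
Work locally on $Z$, and choose a basis $e_1,\dots,e_r$ of $\ms K$ with dual basis $\eta_1,\dots,\eta_r$. The image of $\sum v_i\otimes\xi_i$ in $V\otimes\ms K^\vee$ is $\sum e_j\otimes\eta_j$. Therefore
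\[
R_{\ms K}=\oO_{Z\times W}[\eta_1,\dots,\eta_r],\qquad\delta=\sum_j\eta_j\partial_{e_j}.
\]
This is a complex of $\oO_M$-modules whose formation commutes with base change of the $\alpha_{\ms K}$-torsor $Z\times W\to M$. By faithfully flat descent we may assume that this torsor is trivial. The complex is then the tensor product over $k$ of $\oO_M$ with $r$ copies of
\[
\bigl(k[x,\eta]/(x^2),\ \eta\,\partial_x\bigr).
\]
Here the differential sends $x\eta^j$ to $\eta^{j+1}$ and kills $\eta^j$, so the cohomology is $k$, in degree $0$. This proves the first assertion. The second is the case $Z=\Spec k$, $\ms K=V$.

Let $F_j\subset q_*\oO_W$ be the subsheaf killed by all products of $j+1$ of the $\partial_v$. Then $F_{-1}=0$ and $F_d=q_*\oO_W$, and $\delta$ maps $F_j\otimes\sh(P)$ into $F_{j-1}\otimes\sh(P)$. So on each affine open subset of $B$, the module $R$ has a finite filtration whose quotients are free $\sh(P)$-modules with zero differential. It is therefore K-flat.
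\end{proof}

\subsection{Base change}

The functor $\sh$ preserves quasi-isomorphisms, cones and direct sums. It therefore induces a colimit-preserving symmetric monoidal functor of derived $\infty$-categories. Using Lemma~\ref{lem:resolution} for the last step, we obtain a $k$-linear, colimit-preserving, symmetric monoidal functor
\[
\theta\colon\QC(\ms V)\xrightarrow{\ \sh\ }\Mod_{\sh(P)}\xrightarrow{\ -\otimes_{\sh(P)}R\ }\Mod_R(\QC(B))\simeq\QC(B).
\]

\begin{prop}\label{prop:basechange}
For every pair $(Z,\ms K)$ there is a $\QC(B)$-linear equivalence
\[
\QC(\ms T)\otimes_{\QC(\ms V),\,\theta}\QC(B)\simeq\QC(M).
\]
\end{prop}

\begin{proof}
By (a), the base change of $\QC(Z\times\ms V)$ along $\theta$ is $\QC(Z\times B)$. The induced symmetric monoidal functor
\[
\theta_Z=\mathrm{id}\otimes\theta\colon\QC(Z\times\ms V)\to\QC(Z\times B)
\]
is obtained by tensoring each step in the definition of $\theta$ with $\QC(Z)$. So it is again given by shearing and then taking the derived tensor product with $R$ over $\sh(P)$.

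By (b), $\QC(\ms T)$ is the category of modules in $\QC(Z\times\ms V)$ over the algebra $\Sym\ms K^\vee$. By (c), the left side of the proposition is thus the category of modules in $\QC(Z\times B)$ over $\theta_Z(\Sym\ms K^\vee)$. Since $R$ is K-flat, this algebra is $R_{\ms K}$, which is equivalent to $\pi_*\oO_M$ by Lemma~\ref{lem:resolution}. The map $\pi$ is affine, so a second application of (b) finishes the proof.
\end{proof}

\begin{cor}\label{cor:transport}
If $(Z,\ms K)$ and $(Z',\ms K')$ are conically equivalent, then there is a $B$-linear equivalence $\Perf(M)\simeq\Perf(M')$. If $W$ is regular, it is an equivalence $D(M)\simeq D(M')$.
\end{cor}

\begin{proof}
Base change the conical equivalence along $\theta$, apply Proposition~\ref{prop:basechange}, and pass to compact objects. If $W$ is regular, then $M$ and $M'$ are regular by Lemma~\ref{lem:basic}.
\end{proof}

\subsection{The standard flop}

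We include the argument of \cite{Segal}, since we need it in characteristic $2$ and linearly over $\ms V$.

Let $S$ be a smooth projective variety. Let $L$ and $Q$ be vector bundles of rank $n\geq1$ on $S$, let $N$ be another vector bundle, possibly zero, and suppose that $(L\otimes Q)\oplus N$ is given as a subbundle of $V\otimes\oO_S$. Omitting pullbacks from the notation, we get two pairs
\begin{equation}\label{eq:pairs}
Z=\PP(L),\quad\ms K=(\oO(-1)\otimes Q)\oplus N;\qquad
Z'=\PP(Q),\quad\ms K'=(L\otimes\oO(-1))\oplus N.
\end{equation}

\begin{prop}\label{prop:flop}
The pairs \eqref{eq:pairs} are conically equivalent.
\end{prop}

\begin{proof}
Let $\Gm^2$ act on $Y=\Tot(L\oplus Q\oplus N)$ by
\[
(\lambda,\mu)\cdot(x,y,u)=(\lambda x,\ \lambda^{-1}\mu y,\ \mu u),
\]
and put $\ms Y=[Y/\Gm^2]$. The formula $x\otimes y+u$ defines a morphism $\ms Y\to\ms V$. The open substacks $\{x\ne0\}$ and $\{y\neq0\}$ are identified over $\ms V$ with $\ms T$ and $\ms T'$.

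For $G\in\Perf(S)$, let $G(i,w)$ be its pullback to $\ms Y$ twisted by the character $\lambda^i\mu^w$. Let $\mathcal W\subset\QC(\ms Y)$ be the localizing subcategory generated by the compact objects $G(i,w)$ with $0\leq i<n$ and $w\in\Z$. The category $\QC(\ms V)$ is generated by the twists of $\oO$ by powers of $\mu$, so $\mathcal W$ is a $\QC(\ms V)$-submodule. The two restriction functors
\[
\QC(\ms T)\longleftarrow\mathcal W\longrightarrow\QC(\ms T')
\]
are $\QC(\ms V)$-linear and preserve colimits and compact objects. We show that they are equivalences.

Grade $\oO_Y$ by the action of $\lambda$, with $L^\vee$, $Q^\vee$ and $N^\vee$ in degrees $1$, $-1$ and $0$. Locally on $S$, the local cohomology of $\oO_Y$ along $\{x=0\}$ is spanned by monomials in which all $n$ coordinates of $x$ have negative exponents and all other exponents are non-negative. It therefore lies in degrees $\leq-n$. Likewise the local cohomology along $\{y=0\}$ lies in degrees $\geq n$. Morphisms from $G(i,w)$ to shifts of $G'(j,w')$ involve only degrees of absolute value $|j-i|<n$. Hence both restrictions are fully faithful on the generators, and so on $\mathcal W$.

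The morphism $\ms T\to\PP(L)\times B\Gm$ is affine. The objects $G\otimes\oO(i)$, with $i$ in any range of $n$ consecutive integers, generate $\QC(\PP(L))$ by Beilinson's theorem. Thus the restrictions of the $G(i,w)$ generate $\QC(\ms T)$, and the first functor is essentially surjective. The same argument applies to $\ms T'$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:examples} and \ref{thm:curves}}\label{sec:proofs}

Theorem~\ref{thm:main} is the case $W=A$ of Corollary~\ref{cor:transport}. We treat the curves next, since they reappear as generic fibers in Theorem~\ref{thm:examples}.

\subsection{Proof of Theorem \ref{thm:curves}}\label{sec:curves}

Apply Setting~\ref{setting} over the field $K$, with $V$ the space of $2\times2$ matrices, $B=\Spec K$, and
\[
W=\Spec K[s_{ij}]/(s_{ij}^2-t_{ij}).
\]
The hypothesis on the $dt_{ij}$ says exactly that $W$ is the spectrum of a field. Take $Z=Z'=\PP^1$, and for a row vector $x=(x_1,x_2)$ put
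\[
\ms K_x=\{s\in V: xs=0\},\qquad\ms K'_x=\{s\in V: sx^{\mathsf T}=0\}.
\]
These are the pairs \eqref{eq:pairs} for $S$ a point, $n=2$ and $N=0$.

The map $s\mapsto xs$ identifies $\ms E$ with $\oO(1)^{\oplus2}$, whose total space is the complement of the line $\{x=0\}$ in $\PP^3$. The curve $C$ lies in this complement and is an $\alpha_{\ms E}$-torsor over $\PP^1$. The formula $y=xs$ defines a map of $\alpha_{\ms E}$-torsors $M\to C$, which is necessarily an isomorphism. In the same way $M'\cong C'$. By Lemma~\ref{lem:basic} both curves are regular. As complete intersections of two quadrics, they have $h^0(\oO)=h^1(\oO)=1$ and trivial dualizing sheaf. Proposition~\ref{prop:flop} and Corollary~\ref{cor:transport} give $D(C)\simeq D(C')$.

\medskip\noindent\emph{Proof of (2).}
Let $\kappa=K(C)$, and use the chart $x_1=1$, $x_2=x$. The space $\Omega_{\kappa/\mathbf F_2}$ is generated by $\kappa\otimes\Omega_{K/\mathbf F_2}$ and $dx,dy_1,dy_2$, subject only to the relations
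\[
dt_{1j}+x^2\,dt_{2j}=0\qquad(j=1,2).
\]
In particular $dt_{21}$ and $dt_{22}$ remain linearly independent. Suppose that $(x',y')$ is a $\kappa$-point of $C'$. Differentiating the second equation of $C'$ gives $x_1'^2\,dt_{21}+x_2'^2\,dt_{22}=0$. So $x'=0$, and then $y'=0$, which is absurd. Thus $C'(\kappa)$ is empty and there is no morphism $C\to C'$. Transposing $(t_{ij})$ gives the other direction.

\medskip\noindent\emph{Proof of (3).}
Let $\mathcal C$ and $\mathcal C'$ be flat projective lifts. They are regular because their special fibers are, so their generic fibers are smooth curves of genus one. Suppose that these are derived equivalent. By \cite[Theorem~1.1 and \S2.2]{AKW} we have $\mathcal C'_\eta\cong\Pic^e(\mathcal C_\eta)$ for some $e$, and $c\mapsto\oO(ec)$ is a morphism $\mathcal C_\eta\to\mathcal C'_\eta$. By the valuative criterion it extends over the generic point of the special fiber of $\mathcal C$. This gives a $\kappa$-point of $C'$, which we have just excluded.

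\medskip\noindent\emph{End of the proof of (1).}
By (2), $C\not\cong C'$. It remains to show that $C$ has at most two partners among regular projective curves.

Suppose that $C$ has a point over a finite extension $K'/K$. Differentiating the equations shows that the kernel of $K'\otimes\Omega_{K/\mathbf F_2}\to\Omega_{K'/\mathbf F_2}$ has dimension at least $2$. Such a kernel is zero for a separable extension and is one-dimensional for an inseparable quadratic extension. Hence $4$ divides $[K':K]$. Since $\oO_C(1)$ has degree $4$, the numerical Grothendieck group of $C$ is $\Z^2$, where $(r,e)$ stands for rank $r$ and degree $4e$. The Euler form is $4(re'-r'e)$.

Tensoring with $\oO_C(1)$ acts by $(r,e)\mapsto(r,e+r)$. The object $\oO_C$ is spherical, so its twist is an autoequivalence \cite[Proposition~2.10]{ST}; it acts by $(r,e)\mapsto(r-4e,e)$. If $r\neq0$, powers of the first operation achieve $|e|\leq|r|/2$. If then $0<|e|<|r|/2$, the second operation or its inverse decreases $|r|$. Hence every line in $\mathbf Q^2$ is carried by an autoequivalence to the span of $(0,1)$, $(2,1)$ or $(1,0)$.

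Let $X$ be a regular projective curve and $\Psi\colon D(X)\to D(C)$ an equivalence. Let $\ell(\Psi)\subset\mathbf Q^2$ be the image of the line of classes of rank zero. Every indecomposable object of $D(X)$ is a shift of a torsion sheaf or of a vector bundle. If $\ell(\Psi)$ contained $(1,0)$, then $\Psi^{-1}(\oO_C)$ would be a shifted torsion sheaf with endomorphism ring $K$, hence a shifted skyscraper at a rational point. Its Euler pairing with $\oO_X$ would be $\pm1$, which is not divisible by $4$. So at most two orbits of lines occur.

Finally, suppose that $\ell(\Psi)=\ell(\Psi_1)$ for another equivalence $\Psi_1\colon D(X_1)\to D(C)$. On indecomposable objects, $\Psi_1^{-1}\Psi$ sends shifted torsion sheaves to shifted torsion sheaves, and shifted bundles to shifted bundles. For a nonzero bundle $G$ and a nonzero torsion sheaf $G'$, the group $\Hom(G,G'[i])$ is nonzero exactly when $i=0$. So all the shifts agree, and we get an equivalence $\Coh(X)\simeq\Coh(X_1)$ preserving torsion sheaves. Passing to the quotient categories gives $K(X)\cong K(X_1)$ over $K$, and so $X\cong X_1$. \qed

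\subsection{Proof of Theorem \ref{thm:examples}}

Now $k$ is algebraically closed. Let $E$ be a supersingular elliptic curve over $k$. For the pairs \eqref{eq:pairs} we have $\omega_Z=\oO(-n)\otimes\det L^\vee\otimes\omega_S$, and similarly for $Z'$. By \eqref{eq:canonical}, both $\omega_M$ and $\omega_{M'}$ are therefore pulled back from the line bundle
\begin{equation}\label{eq:omega}
\omega_S\otimes\det(L\oplus Q\oplus N)^\vee
\end{equation}
on $S$.

\medskip\noindent\emph{Proof of (1).}
After twisting $L$ by a line bundle, we may assume that $(L\otimes Q)^\vee$ is globally generated. Let $N$ be the dual of a very ample line bundle, and put
\[
V_1=H^0(S,(L\otimes Q)^\vee)^\vee,\qquad V_2=H^0(S,N^\vee)^\vee,\qquad V=V_1\oplus V_2.
\]
Identify $V$ with $\Lie A$, where $A=E^{\dim V}$. By Proposition~\ref{prop:flop} and Theorem~\ref{thm:main}, the abelian schemes $M\to\PP(L)$ and $M'\to\PP(Q)$ attached to \eqref{eq:pairs} are Fourier--Mukai partners.

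The fibers of $(L\otimes Q)\oplus N$ span $V$, so both pairs are spanning. The map $Z\to\Gr(V)$ is the composite of the closed immersions
\[
\PP(L)\to\Gr_S(n,L\otimes Q)\to\Gr(n,V_1)\times S\to\Gr(n,V_1)\times\PP(V_2)\to\Gr(V).
\]
Thus $\overline Z\cong\PP(L)$, and likewise $\overline{Z'}\cong\PP(Q)$. If $S$ has trivial Albanese variety, then so do $Z$ and $Z'$, and the last assertion of (1) follows from Proposition~\ref{prop:gauss}.

\medskip\noindent\emph{Proof of (2).}
In the construction above take
\[
S=\PP^m,\qquad L=\oO\oplus\oO,\qquad Q=\oO\oplus\oO(-1),\qquad N=\oO(-m).
\]
The line bundle \eqref{eq:omega} is trivial. Here $\PP(L)=\PP^m\times\PP^1$, while $\PP(Q)$ is the blow-up of $\PP^{m+1}$ at a point. These are not isomorphic, since only the first is homogeneous.

\medskip\noindent\emph{Proof of (3).}
Let $S$ be a point, $n=2$ and $N=0$, and choose an isomorphism of $L\otimes Q$ with $V=\Lie(E^4)$. Then $M$ and $M'$ are Fourier--Mukai partners of dimension $5$ with trivial canonical bundle. Their Albanese morphisms are the maps to $B$, by the proof of Proposition~\ref{prop:gauss}. Every $\alpha_V$-torsor over a field has equations $s_{ij}^2=t_{ij}$, and the generic fiber of $A\to B$ is the spectrum of a field. So the generic Albanese fibers are curves $C$ and $C'$ over $k(B)$ as in Section~\ref{sec:curves}.

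The curves $\overline Z{}^{(2)}$ and $\overline{Z'}{}^{(2)}$ are the two rulings of a smooth quadric $\Sigma\subset\PP(\Lie B)$, and every smooth quadric arises from some choice of the isomorphism. If $M$ and $M'$ are birational, Proposition~\ref{prop:gauss} gives a group automorphism of $B$ that exchanges the rulings. Its differential is not a scalar, and it preserves $\Sigma$.

The image of $\End(B)$ in $\End(\Lie B)$ is finite, being a finitely generated group killed by $2$. A non-scalar linear automorphism acts non-trivially on the projective space of quadrics, as one sees from its action on double planes. So a general $\Sigma$ is preserved by no non-scalar element in the image of $\Aut(B)$. For such a choice, $M$ and $M'$ are not birational. \qed

\begin{remark}\label{rem:odd}
Moret-Bailly families are defined in every characteristic $p>0$, and Proposition~\ref{prop:flop} holds with the same proof. The argument of Lemma~\ref{lem:basic} gives
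\[
\omega_M\cong f^*\bigl(\omega_Z\otimes(\det\ms K^\vee)^{\otimes(p-1)}\bigr).
\]
For the two pairs used in Theorem~\ref{thm:examples}(2), we have $\det\ms K\cong\omega_Z$ and $\det\ms K'\cong\omega_{Z'}$, and both bases are Fano. If $p$ is odd, the canonical models of $M$ and $M'$ are therefore the non-isomorphic varieties $Z$ and $Z'$. Fourier--Mukai partners have isomorphic canonical rings \cite[Proposition~6.1]{Huy}, so $M$ and $M'$ are not partners. Thus the statement of Theorem~\ref{thm:main} holds in characteristic $p$ if and only if $p=2$.
\end{remark}

\end{document}
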